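\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\calA}{\mathcal A}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\calU}{\mathcal U}
\newcommand{\fA}{\mathfrak A}
\newcommand{\bfs}{\mathbf s}
\newcommand{\bfeta}{\boldsymbol\eta}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\title{Linear independence of finite colored multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Finite colored multiple zeta values are multiple harmonic sums, twisted by roots of unity and reduced modulo all large primes. We fix an index and let one color run through any $n$ roots of unity. We prove unconditionally that the resulting $n$ values span a space of dimension $\gg n/\log n$ as $n\to\infty$. This is best possible up to the logarithm. It holds in every weight and depth, and over any fixed set of primes of positive upper density. In particular, the $N$ sums $\sum m^{-k}$, taken over $0<m<p$ in the residue classes modulo $N$, span a rational vector space of dimension $N^{1-o(1)}$. Thus a finite analogue of the Chowla--Milnor problem is solved up to a logarithmic factor.
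\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $K$ be a number field with ring of integers $\calO$, and let $\calP$ be an infinite set of rational primes. The quotient
\[
\calA_K(\calP):=\prod_{p\in\calP}\calO/p\calO\Big/\bigoplus_{p\in\calP}\calO/p\calO
\]
is a $K$-algebra, because an element of $K$ can be reduced modulo all large $p$. For $\bfs=(s_1,\dots,s_d)\in\N^d$ and $\bfeta=(\eta_1,\dots,\eta_d)\in(K^\times)^d$ put
\begin{equation}\label{equ:FCV}
\zeta_\calP(\bfs;\bfeta):=\Bigg(\sum_{p>k_1>\dots>k_d>0}
\frac{\eta_1^{k_1}\cdots\eta_d^{k_d}}{k_1^{s_1}\cdots k_d^{s_d}}\Bigg)_{p\in\calP}\in\calA_K(\calP).
\end{equation}
This element has \emph{weight} $w=s_1+\dots+s_d$, \emph{depth} $d$ and \emph{colors} $\eta_1,\dots,\eta_d$. It is a \emph{finite colored multiple zeta value} (FCV) of level $N$ if all its colors lie in the group $\Gamma_N$ of $N$th roots of unity.

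At level one, Kaneko and Zagier \cite{KZ} conjectured that these values satisfy exactly the relations that their real, symmetrized counterparts satisfy modulo $\zeta(2)$. Singer and Zhao \cite{SZ} formulated the conjecture at level $N$, using the primes $p\equiv-1\pmod N$. Tasaka \cite{Tasaka} extended it to every invertible residue class; see also Jarossay \cite{Jarossay}. The symmetrized values are known to span the expected spaces, by Yasuda \cite{Yasuda} at level one and by Anzawa \cite{Anzawa} at higher levels.

These conjectures also predict that the finite values are linearly independent to a large extent. This is much less accessible, and for a long time no finite multiple zeta value of positive weight was known to be nonzero \cite{Seki}. Matsusaka \cite{Matsusaka} recently introduced a determinant method and showed that $(B_{p-3})_p$ and $(B_{p-5})_p$ are not both zero, where $B_m$ is the $m$th Bernoulli number. With this method Bachmann \cite{Bachmann} proved that $(B_{p-3})_p$ and the Fermat quotient of $2$ are both nonzero. Ogarko \cite{Ogarko1,Ogarko2} showed that each is nonzero for a positive proportion of primes.

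In this paper we prove a lower bound for arbitrarily large families of FCVs which is within a logarithm of the number of values considered. Write
\[
\delta(\calP):=\limsup_{J\to\infty}\frac1J\sum_{p\in\calP,\ p\le J}\log p .
\]
By the prime number theorem, this is the upper density of $\calP$ among all primes.

\begin{thm}\label{thm:main}
Let $\bfs\in\N^d$ have weight $w$ and let $1\le i\le d$. Fix roots of unity $\eta_l\in K$ for $l\ne i$. Let $S\subset K$ be any set of $n\ge1$ roots of unity, and put
\begin{equation}\label{equ:rank}
r:=\dim_K\big\langle\,1,\ \zeta_\calP(\bfs;\eta_1,\dots,\eta_{i-1},\alpha,\eta_{i+1},\dots,\eta_d)\ :\ \alpha\in S\,\big\rangle_K .
\end{equation}
Then
\[
r\ \ge\ c_w\,\delta(\calP)\,\frac{n}{\log 2n},
\]
where $c_w>0$ depends only on $w$. For $i=1$ we have explicitly
\begin{equation}\label{equ:explicit}
r\ \ge\ \frac{\delta(\calP)\,n}{40\,w^2(\log n+4w)} .
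\end{equation}
\end{thm}

Trivially $r\le n+1$, so the exponent of $n$ is optimal. The bound does not depend on $K$, on the level or on the other colors, and $S$ need not be stable under Galois conjugation. Theorem~\ref{thm:general} is a version for arbitrary algebraic colors.

Depth one can be stated over $\Q$. For $j\in\Z/N\Z$ let
\[
H_k(j;N):=\Bigg(\sum_{\substack{0<m<p\\ m\equiv j\ (\mathrm{mod}\ N)}}\frac1{m^k}\Bigg)_{p\in\calP}\in\calA_\Q(\calP).
\]

\begin{cor}\label{cor:CM}
For all $k,N\ge1$,
\[
\frac{\delta(\calP)\,N}{40\,k^2(\log N+4k)}\ \le\ \dim_\Q\big\langle\,1,\ H_k(j;N):j\in\Z/N\Z\,\big\rangle_\Q\ \le\ N .
\]
\end{cor}

For $k\ge2$, the corresponding infinite series are the Hurwitz zeta values $N^{-k}\zeta(k,j/N)$. Their linear independence is the subject of the Chowla--Milnor conjecture; see \cite{LaiLi,CMspaces} for lower bounds in that setting.

Taking $r=1$ in Theorem~\ref{thm:main} gives uniform nonvanishing statements. Let $\calP(N,a)$ be the set of primes $p\equiv a\pmod N$, and let $\xi_N$ generate $\Gamma_N$.

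\begin{cor}\label{cor:nonzero}
Let $\bfs\in\N^d$ have weight $w$, let $N\ge1$ and $K=\Q(\xi_N)$.
\begin{itemize}
\item[\upshape(i)] Let $\calP$ be the set of all primes. Fewer than $400w^3N^{d-1}$ of the $N^d$ vectors $\bfeta\in(\Gamma_N)^d$ satisfy $\zeta_\calP(\bfs;\bfeta)\in K$.
\item[\upshape(ii)] We have $\zeta_{\calP(N,a)}(\bfs;\xi_N,1,\dots,1)\ne0$ for all but at most $40w^2(\log N+4w)$ classes $a\in(\Z/N\Z)^\times$.
\end{itemize}
\end{cor}

\begin{rem}\label{rem:limits}
We do not prove the conjectures of \cite{KZ,SZ,Tasaka}. Theorem~\ref{thm:main} concerns one varying color, and it has content only when $\delta(\calP)$ is large compared with $(\log n)/n$. So it applies to the primes $p\equiv-1\pmod{N_0}$ when $N_0$ is fixed and the level grows. It says nothing about level $N$ values in a single class modulo the same $N$.
\end{rem}

As in \cite{Matsusaka,Bachmann}, the proof compares the size of a nonzero determinant with its divisibility by many primes. Two features of our determinant give the optimal exponent. Let $Q$ be a product of primes of $\calP$ up to $J$. Modulo $Q$, the box principle replaces the FCVs by ratios of numbers of size $Q^{1-1/r}$. This saves only a factor $Q^{1/r}$, so almost no loss can be afforded. The first feature is that there is no loss: our determinant has degree $J$ in these numbers and is divisible by the full power $Q^J$. The second is that its columns are Taylor expansions at roots of unity. There, polynomials of degree $2J$ are detected by $O(J/n)$ coefficients at each point, and the relevant coefficients have logarithmic height only $O(J\log(2n)/n)$.

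The other ingredients are classical. The zero estimate is a form of Shidlovsky's lemma at several points (cf.\ \cite{BB}), and we use interpolation determinants in the sense of Laurent \cite{Laurent}. Simultaneous approximation is used to bound a dimension as in Fischler and Zudilin's proof \cite{FZ} of Nesterenko's criterion. The differential equation of the truncated logarithm was exploited for a single prime by Heath-Brown \cite{HB}. We prove everything that we need, apart from the prime number theorem (also in progressions) and basic properties of heights.

\section{Algebraic framework}\label{sec:frame}

Fix a finite set $B\subset K^\times$ with $g$ elements. Let $\fA$ be the free associative $K$-algebra on the letters $x_0$ and $x_\beta$ $(\beta\in B)$. We write $\one$ for the empty word and $|u|$ for the length of a word $u$. Attach to the letters the rational functions
\[
\omega(x_0):=\frac1z,\qquad \omega(x_\beta):=\frac{\beta}{1-\beta z}.
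\]
Define a $K$-linear operator $\partial$ on $K(z)\otimes_K\fA$ by
\[
\partial(f\one):=f'\one,\qquad \partial(f\,ux):=f'\,ux-f\omega(x)\,u
\]
for $f\in K(z)$, a word $u$ and a letter $x$. The next lemma is the usual argument for the linear independence of hyperlogarithms.

\begin{lem}\label{lem:socle}
Every nonzero $\partial$-stable $K(z)$-subspace of $K(z)\otimes\fA$ contains $\one$.
\end{lem}

\begin{proof}
Choose a nonzero element $F=\sum f_u u$ of the subspace for which the length $\ell$ of the longest word is minimal. Among these, choose one with the fewest words of length $\ell$. Scale $F$ so that one such word has coefficient $1$. Then $\partial F$ has no longer words, and fewer words of length $\ell$, so $\partial F=0$. Hence $f_u\in K$ whenever $|u|=\ell$.

Suppose $\ell\ge1$. Delete the last letter from a word of length $\ell$ occurring in $F$, and call the result $a$. The coefficient of $a$ in $\partial F$ gives
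\[
f_a'=\sum_x f_{ax}\,\omega(x),
\]
where the constants $f_{ax}$ are not all zero. The functions $\omega(x)$ have simple poles at distinct points, so the right side has a nonzero residue. This is impossible for a derivative. Thus $\ell=0$ and $F=\one$.
\end{proof}

Call $\alpha\in K^\times$ \emph{regular} if $\alpha\beta\ne1$ for all $\beta\in B$. At a regular point we use the local parameter $T$ given by $z=\alpha(1+T)$. Define a $K$-linear map $I_\alpha\colon\fA\to K[[T]]$ by
\[
I_\alpha(\one):=1,\qquad \frac{d}{dz}I_\alpha(ux)=-\omega(x)I_\alpha(u),\qquad I_\alpha(ux)\big|_{T=0}=0 .
\]

A \emph{closed pair} $(\calU,v)$ consists of a finite-dimensional subspace $\calU\subset\fA$ with $\one\in\calU$ and an element $v\in\fA\setminus\calU$, such that $\partial$ maps $\calU\oplus Kv$ into $K(z)\otimes\calU$. It is essential below that the constants $c_\alpha$ in the following zero estimate are arbitrary.

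\begin{prop}\label{prop:zero}
Let $(\calU,v)$ be a closed pair and let $u_1,\dots,u_q$ be a basis of $\calU$. Let $S$ be a set of $n$ regular points, and let $c_\alpha\in K$ for $\alpha\in S$. Let $P_0,\dots,P_q\in K[z]$ be polynomials of degree at most $E$, not all zero. If
\[
P_0\cdot\big(I_\alpha(v)-c_\alpha\big)+\sum_{l=1}^qP_l\,I_\alpha(u_l)\in T^DK[[T]]
\]
for all $\alpha\in S$, then $n(D-q)\le(q+1)(E+qg)$.
\end{prop}

\begin{proof}
Define a $K(z)$-linear map $\phi_\alpha\colon K(z)\otimes(\calU\oplus Kv)\to K((T))$ by $\phi_\alpha(u_l)=I_\alpha(u_l)$ and $\phi_\alpha(v)=I_\alpha(v)-c_\alpha$. Since the pair is closed, $\phi_\alpha\circ\partial=\frac d{dz}\circ\phi_\alpha$. Put
\[
F:=P_0v+\sum_lP_lu_l\ne0,\qquad \theta:=z\prod_{\beta\in B}(1-\beta z)\cdot\partial .
\]
The coordinates of $\theta^jF$ in the basis $v,u_1,\dots,u_q$ are polynomials of degree at most $E+jg$. Also $\phi_\alpha(\theta^jF)$ has order at least $D-j$ in $T$.

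Let $\rho\le q+1$ be maximal such that $F,\theta F,\dots,\theta^{\rho-1}F$ are linearly independent over $K(z)$. Their span is $\partial$-stable, so it contains $\one$ by Lemma~\ref{lem:socle}. Let $W\in K[z]$ be a nonzero $\rho\times\rho$ minor of their coordinate matrix. By Cramer's rule,
\[
W\one=\sum_{j<\rho}A_j\,\theta^jF\qquad\text{with }A_j\in K[z].
\]
Applying $\phi_\alpha$ shows that $W$ has order at least $D-q$ at every $\alpha\in S$. The claim follows from $\deg W\le(q+1)(E+qg)$.
\end{proof}

For each place $\nu$ of $K$, let $|\cdot|_\nu$ extend the usual or the $p$-adic absolute value of $\Q$, and put $\epsilon_\nu:=[K_\nu:\Q_\nu]/[K:\Q]$. The product formula reads $\sum_\nu\epsilon_\nu\log|x|_\nu=0$ for $x\in K^\times$. The logarithmic Weil height is $h(x):=\sum_\nu\epsilon_\nu\log\max(1,|x|_\nu)$. Let $\Lambda_D:=\lcm(1,\dots,D)$.

\begin{lem}\label{lem:coeff}
Let $\alpha$ be regular and let $w,J,D$ be positive integers. There are numbers $R_\nu(\alpha)\ge1$, almost all equal to $1$, such that
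\[
\big|[T^t]\,z^kI_\alpha(u)\big|_\nu\le R_\nu(\alpha)
\]
for all words $u$ with $|u|\le w$, all $0\le k<2J$ and all $0\le t<D$, and such that
\begin{multline*}
\sum_\nu\epsilon_\nu\log R_\nu(\alpha)\le w\log\Lambda_D+D\Big(1+\log\Big(1+\frac{2J}D\Big)\Big)\\
+2Jh(\alpha)+D\sum_{\beta\in B}\big(h(\alpha)+h(\beta)+\log2\big).
\end{multline*}
\end{lem}

\begin{proof}
Put $\gamma_\beta:=\alpha\beta/(1-\alpha\beta)$ and $G_\nu:=\max(1,\max_\beta|\gamma_\beta|_\nu)$. Then
\[
\omega(x_0)\,dz=\frac{dT}{1+T},\qquad \omega(x_\beta)\,dz=\frac{\gamma_\beta\,dT}{1-\gamma_\beta T}.
\]
Let $|u|=\ell\ge1$. Then $[T^t]I_\alpha(u)$ is a sum over $0<t_1<\dots<t_\ell=t$ of terms $\pm\mu/(t_1\cdots t_\ell)$, where $\mu$ is a monomial of degree at most $t$ in the $\gamma_\beta$. For $t\ge1$ we have
\[
\sum_{0<t_1<\dots<t_\ell=t}\frac1{t_1\cdots t_\ell}\le\frac1t\prod_{j=1}^{t-1}\Big(1+\frac1j\Big)=1 .
\]
Moreover $z^k=\alpha^k(1+T)^k$ and $\sum_{j\le D}\binom{2J}j\le\binom{2J+D}D$. So we may take
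\[
R_\nu(\alpha):=\max(1,|\alpha|_\nu)^{2J}\,G_\nu^D\cdot
\begin{cases}\binom{2J+D}{D}&\text{if }\nu\mid\infty,\\ |\Lambda_D|_\nu^{-w}&\text{if }\nu\nmid\infty.\end{cases}
\]
It remains to use $\binom{2J+D}D\le\big(e(1+2J/D)\big)^D$ and $h(\gamma_\beta)\le h(\alpha)+h(\beta)+\log2$.
\end{proof}

\section{Finite colored multiple zeta values}\label{sec:FCV}

In this section we show that FCVs are constants of integration modulo $p$. Write $\calO_{(p)}:=\calO\otimes\Z_{(p)}$, so that $\calO_{(p)}/p\calO_{(p)}=\calO/p\calO$. For $f_1,f_2\in K[[T]]$ we write $f_1\equiv_pf_2$ if, for every $t<p$, their coefficients of $T^t$ lie in $\calO_{(p)}$ and agree modulo $p$.

For a prime $p$ and a word $u=x_0^{e_1-1}x_{\beta_1}\cdots x_0^{e_m-1}x_{\beta_m}$ with $\beta_j\in B$, define the finite multiple polylogarithm
\[
L_u(z):=\sum_{p>k_1>\dots>k_m>0}
\frac{z^{k_1}\beta_1^{k_1-k_2}\cdots\beta_{m-1}^{k_{m-1}-k_m}\beta_m^{k_m}}{k_1^{e_1}\cdots k_m^{e_m}} .
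\]
It is a polynomial of degree less than $p$. Put $L_\one:=1$ and extend linearly in $u$.

\begin{prop}\label{prop:constant}
Let $u$ be a word not ending in $x_0$ and let $\alpha$ be regular. For all large $p$,
\begin{equation}\label{equ:constant}
L_u(\alpha)\ \equiv_p\ \sum_{u=ab}L_b(z)I_\alpha(a)\;-\;z^p\sum_{u=ax_\beta b}\beta^pL_b(1/\beta)\,I_\alpha\big(a(x_0+x_\beta)\big).
\end{equation}
Here $a$ and $b$ are words, possibly empty, and $\beta\in B$.
\end{prop}

\begin{proof}
Termwise differentiation gives $L_{x_0b}'=\omega(x_0)L_b$ for $b\ne\one$. For $0\le k'<p$ we have
\[
\sum_{k'<k<p}z^{k-1}\beta^{k-k'}=\frac{\beta z^{k'}-z^{p-1}\beta^{p-k'}}{1-\beta z}.
\]
Since $\omega(x_0)+\omega(x_\beta)=1/(z(1-\beta z))$, it follows that
\[
L_{x_\beta b}'=\omega(x_\beta)L_b-z^p\beta^pL_b(1/\beta)\big(\omega(x_0)+\omega(x_\beta)\big).
\]
Now differentiate the first sum in \eqref{equ:constant}. For each factorization $u=axb$ with $x$ a letter, the term $\omega(x)L_bI_\alpha(a)$ occurs once with each sign. What remains is
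\[
z^p\sum_{u=ax_\beta b}\beta^pL_b(1/\beta)\,\frac d{dz}I_\alpha\big(a(x_0+x_\beta)\big).
\]
Therefore the right side $G$ of \eqref{equ:constant} satisfies
\[
\frac{dG}{dT}=-p\,\alpha z^{p-1}\sum_{u=ax_\beta b}\beta^pL_b(1/\beta)\,I_\alpha\big(a(x_0+x_\beta)\big).
\]
Take $p$ so large that $\alpha$, all $\beta$ and all $1-\alpha\beta$ are units in $\calO_{(p)}$. By the expansion in the proof of Lemma~\ref{lem:coeff}, the coefficients of $T^t$ with $t<p$ in all these series lie in $\calO_{(p)}$. Hence $t\,[T^t]G\in p\calO_{(p)}$, and so $[T^t]G\in p\calO_{(p)}$, for $0<t<p$. The constant term of $G$ is $L_u(\alpha)$.
\end{proof}

From now on fix $\bfs\in\N^d$ of weight $w$, a position $i$, and colors $\eta_l\in K^\times$ for $l\ne i$. Let $F_p(z)$ be the sum in \eqref{equ:FCV} with $\eta_i$ replaced by $z$. We choose
\begin{equation}\label{equ:B}
B:=\Big\{\prod_{l_1\le l\le l_2,\ l\ne i}\eta_l\ :\ 1\le l_1\le i\le l_2\le d\Big\},\qquad\text{so that}\quad g\le i(d-i+1).
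\end{equation}

\begin{lem}\label{lem:expand}
There are $v_0,\dots,v_{i-1}\in\fA$, independent of $p$, with the following properties.
\begin{itemize}
\item[\upshape(i)] Each $v_j$ is a nonempty sum of at most $3^{d-j-1}$ words, repetitions allowed. These words have length $s_{j+1}+\dots+s_d$ and do not end in $x_0$. If $i=1$, then $v_0$ is a single word.
\item[\upshape(ii)] For all large $p$ there are $Z_j\in\calO_{(p)}$, with $Z_0=1$, such that
\[
F_p=\sum_{j=0}^{i-1}(-1)^{i-1-j}Z_jL_{v_j}.
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $[\,\cdot\,]$ denote the indicator of a condition. Applying $[k_l>k_{l+1}]=1-[k_l\le k_{l+1}]$ for $l=i-1,\dots,1$ in turn gives
\[
[k_1>\dots>k_i]=\sum_{j=0}^{i-1}(-1)^{i-1-j}\,[k_1>\dots>k_j]\,[k_{j+1}\le\dots\le k_i].
\]
Insert this in $F_p$, all variables running over $1,\dots,p-1$. In the $j$th term the sum over $k_1,\dots,k_j$ splits off; call it $Z_j$. The other variables satisfy
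\[
k_{j+1}\le\dots\le k_i>k_{i+1}>\dots>k_d .
\]
Divide this range according to the relative order of the variables, allowing ties. The variable $k_i$ is always maximal, and each nonempty set $\{l:k_l\ge k\}$ is an interval containing $i$. So the sum over each part is $L_u(z)$ for a single word $u\in\fA$. Let $v_j$ be the sum of these words.

To count the parts, list the variables in decreasing order, starting from $k_i$. Within a tie, put the variable of index greater than $i$ first if there is one, and then the others by decreasing index. Each step takes the next variable on the right with a strict decrease, or the next on the left with a strict decrease, or the next on the left with a tie. This gives at most $3^{d-j-1}$ parts, and only one if $i=1$.
\end{proof}

\begin{thm}\label{thm:congruence}
There are a closed pair $(\calU,v)$ and a basis $u_1,\dots,u_q$ of $\calU$ with the following properties.
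\begin{itemize}
\item[\upshape(i)] The elements $v,u_1,\dots,u_q$ are $\Z$-linear combinations of words of length at most $w$. We have $q\le3^dw$, and $q\le2w$ if $i=1$.
\item[\upshape(ii)] Let $S$ be a finite set of regular points. For every large $p$ there are polynomials $P_{1,p},\dots,P_{q,p}\in\calO_{(p)}[z]$ of degree at most $p$, independent of $\alpha$, such that
\begin{equation}\label{equ:key}
I_\alpha(v)-F_p(\alpha)\ \equiv_p\ \sum_{l=1}^qP_{l,p}(z)\,I_\alpha(u_l)\qquad\text{for all }\alpha\in S.
\end{equation}
\end{itemize}
\end{thm}

\begin{proof}
Let $m$ be the number of words occurring in $v_0,\dots,v_{i-1}$. Then $m\le3^d/2$, and $m=1$ if $i=1$. Let $\calU$ be spanned by
\begin{itemize}
\item all prefixes of length less than $w$ of these $m$ words, including $\one$;
\item all elements $a(x_0+x_\beta)$ such that $\beta\in B$ and $ax_\beta$ is a prefix of one of these words.
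\end{itemize}
Here a word counts as a prefix of itself. There are at most $1+m(w-1)+mw\le2mw$ generators. Choose the basis among them, and put $v:=(-1)^{i-1}v_0$. This gives (i), and $\partial$ clearly maps $\calU+Kv$ into $K(z)\otimes\calU$.

To see that $v\notin\calU$, define a linear form $\chi$ on $\fA$ as follows. On a word of length $w$ it is $-1$ if the word ends in $x_0$, and $1$ otherwise. On all other words it is $0$. Then $\chi$ vanishes on $\calU$, while $\chi(v_0)$ is a positive integer. So the pair is closed.

For (ii), apply Proposition~\ref{prop:constant} to every word in Lemma~\ref{lem:expand}(ii). The terms with $b=\one$ in the first sum of \eqref{equ:constant}, taken over the words of $v_0$, add up to $I_\alpha(v)$. The words of $v_j$ with $j\ge1$ have length less than $w$. Hence every other term is $I_\alpha$ of a generator of $\calU$, multiplied by a polynomial in $\calO_{(p)}[z]$ of degree at most $p$ that does not depend on $\alpha$. Finally, the coordinates of the generators in the chosen basis lie in $\calO_{(p)}$ for large $p$.
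\end{proof}

The coefficient of $I_\alpha(v)-F_p(\alpha)$ in \eqref{equ:key} is the constant $1$. All other quantities that depend on $p$, including the FCVs of lower weight, have been absorbed into the polynomials $P_{l,p}$.

\section{Interpolation determinants}\label{sec:det}

\subsection{Simultaneous approximation modulo many primes}
Let $S\subset K^\times$ be finite, and let $r$ be the dimension in \eqref{equ:rank}.

\begin{lem}\label{lem:box}
There are constants $p_0$ and $C_0$ with the following property. Let $Q>1$ be a product of distinct primes $p\in\calP$ with $p>p_0$. Then there are $y\in K^\times$ and $y_\alpha\in K$ $(\alpha\in S)$ such that
\begin{itemize}
\item[\upshape(i)] for all $p\mid Q$ and $\alpha\in S$, we have $y,y_\alpha\in\calO_{(p)}$ and $y_\alpha\equiv yF_p(\alpha)\pmod p$;
\item[\upshape(ii)] the numbers $Y_\nu:=\max(1,|y|_\nu,\max_\alpha|y_\alpha|_\nu)$ satisfy
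\[
\sum_\nu\epsilon_\nu\log Y_\nu\le\Big(1-\frac1r\Big)\log Q+C_0 .
\]
\end{itemize}
\end{lem}

\begin{proof}
Choose a basis $\vartheta_1=1,\vartheta_2,\dots,\vartheta_r$ of the space in \eqref{equ:rank}, with representatives $(\vartheta_{j,p})_p$ such that $\vartheta_{1,p}=1$. There are $a_{\alpha j}\in K$ and $p_0$ such that, for all $p\in\calP$ with $p>p_0$, the numbers $a_{\alpha j}$ and $F_p(\alpha)$ lie in $\calO_{(p)}$ and
\[
F_p(\alpha)\equiv\sum_ja_{\alpha j}\vartheta_{j,p}\pmod p .
\]
Let $\Theta_j\in\calO/Q\calO$ reduce to $\vartheta_{j,p}$ for each $p\mid Q$. Consider the additive map
\[
\calO^r\longrightarrow(\calO/Q\calO)^{r-1},\qquad (\lambda_1,\dots,\lambda_r)\longmapsto(\lambda_j-\lambda_1\Theta_j)_{2\le j\le r}.
\]
Fix a $\Z$-basis of $\calO$ and put $H:=Q^{1-1/r}$. The number of vectors with all coordinates in $[0,H]$ exceeds $H^{r[K:\Q]}$, which is the size of the target. So the kernel contains a nonzero vector $(\lambda_j)$ whose coordinates have absolute value at most $H$.

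If $\lambda_1=0$, then every $\lambda_j$ lies in $Q\calO$, and so vanishes because $H<Q$. Hence $\lambda_1\ne0$. Take $y:=\lambda_1$ and $y_\alpha:=\sum_ja_{\alpha j}\lambda_j$. Then (i) holds. At the infinite places $Y_\nu=O(H)$, and at the finite places $Y_\nu\le\max(1,\max_{\alpha,j}|a_{\alpha j}|_\nu)$. This gives (ii).
\end{proof}

\subsection{The main inequality}
We now prove the general form of our result. The colors are arbitrary elements of $K^\times$.

\begin{thm}\label{thm:general}
Let $B$ and $g$ be as in \eqref{equ:B}, let $q$ be as in Theorem~\ref{thm:congruence}, and put $\kappa:=2q+2$. Let $S$ be a set of $n\ge1$ regular points and let $r$ be the dimension in \eqref{equ:rank}. Then
\[
\delta(\calP)\,n\ \le\ \kappa^2\,r\,\Big(\log n+w+g+2+\sum_{\beta\in B}h(\beta)+(g+1)\sum_{\alpha\in S}h(\alpha)\Big).
\]
\end{thm}

\begin{proof}
Let the integer $J$ tend to infinity while all other data stay fixed. Put
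\[
D:=\Big\lfloor\frac{(q+1)(2J+qg)}n\Big\rfloor+q+1=\frac{\kappa J}n+O(1),
\qquad Q:=\prod_{p\in\calP,\ D<p\le J}p .
\]
We shall bound $\log Q$ from above, and for this we may assume $Q>1$. Since $D\to\infty$, Theorem~\ref{thm:congruence} and Lemma~\ref{lem:box} apply to the primes dividing $Q$ once $J$ is large. Let $y$ and $y_\alpha$ be given by Lemma~\ref{lem:box}.

\smallskip\noindent
\emph{Step 1: a nonzero determinant.} Form a matrix over $K$ with rows indexed by the pairs $(\alpha,t)$, where $\alpha\in S$ and $0\le t<D$. It has $M:=(2q+1)J$ columns, of two kinds. Their entries in row $(\alpha,t)$ are
\begin{align*}
&[T^t]\;z^k\big(yI_\alpha(v)-y_\alpha\big) &&(0\le k<J), &&\text{(main columns)}\\
&[T^t]\;z^kI_\alpha(u_l) &&(0\le k<2J,\ 1\le l\le q), &&\text{(auxiliary columns)}
\end{align*}
where $z=\alpha(1+T)$. By the choice of $D$ we have $n(D-q)>(q+1)(2J+qg)$. Proposition~\ref{prop:zero}, with $E=2J$ and $c_\alpha=y_\alpha/y$, shows that the columns are linearly independent. Fix a nonzero $M\times M$ minor $\Delta$.

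\smallskip\noindent
\emph{Step 2: divisibility.} Let $p\mid Q$. Since $p>D$, all entries lie in $\calO_{(p)}$. By Lemma~\ref{lem:box}(i) and \eqref{equ:key},
\[
z^k\big(yI_\alpha(v)-y_\alpha\big)\ \equiv_p\ \sum_{l=1}^qy\,z^kP_{l,p}(z)\,I_\alpha(u_l)\qquad(\alpha\in S).
\]
The polynomials $yz^kP_{l,p}$ do not depend on $\alpha$. For $k<J$ their degree is at most $J-1+p<2J$. So each main column is congruent modulo $p$ to an $\calO_{(p)}$-linear combination of the auxiliary columns. Subtracting these combinations leaves $\Delta$ unchanged and makes all $J$ main columns divisible by $p$. Therefore
\begin{equation}\label{equ:div}
|\Delta|_\nu\le p^{-J}\qquad\text{whenever }\nu\mid p\text{ and }p\mid Q .
\end{equation}

\smallskip\noindent
\emph{Step 3: size.} We use Lemma~\ref{lem:coeff} and Theorem~\ref{thm:congruence}(i). In row $(\alpha,t)$, the auxiliary entries have absolute value at most $C_\nu R_\nu(\alpha)$, and the main entries at most $C_\nu R_\nu(\alpha)Y_\nu$. Here $C_\nu=1$ at the finite places, and $C_\nu$ is independent of $J$ at the infinite places. At most $D$ rows of $\Delta$ belong to each $\alpha$, and $R_\nu(\alpha)\ge1$. Expanding the determinant gives
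\begin{equation}\label{equ:size}
\log|\Delta|_\nu\le J\log Y_\nu+D\sum_{\alpha\in S}\log R_\nu(\alpha)+
\begin{cases}O(J\log J)&\text{if }\nu\mid\infty,\\0&\text{if }\nu\nmid\infty.\end{cases}
\end{equation}

\smallskip\noindent
\emph{Step 4: the product formula.} Use \eqref{equ:div} at the places dividing $Q$ and \eqref{equ:size} at all the others. The right side of \eqref{equ:size} is nonnegative at every finite place, so Lemma~\ref{lem:box}(ii) yields
\[
0\le-J\log Q+J\Big(1-\frac1r\Big)\log Q+D\sum_{\alpha\in S}\sum_\nu\epsilon_\nu\log R_\nu(\alpha)+O(J\log J).
\]
Divide by $J^2$ and apply Lemma~\ref{lem:coeff}. Since $D/J\to\kappa/n$ and $\log\Lambda_D\sim D$, we obtain
\begin{equation}\label{equ:upperQ}
\frac{\log Q}{J}\le\frac{\kappa^2r}{n}\,\Sigma+o(1),
\end{equation}
where
\[
\Sigma:=w+1+\log\Big(1+\frac{2n}\kappa\Big)+g\log2+\sum_{\beta\in B}h(\beta)+\Big(\frac2\kappa+\frac gn\Big)\sum_{\alpha\in S}h(\alpha).
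\]
On the other hand $\sum_{p\le D}\log p\sim D$, so
\[
\limsup_{J\to\infty}\frac{\log Q}J\ge\delta(\calP)-\frac\kappa n .
\]
Together with \eqref{equ:upperQ} and $r\ge1$, this gives $\delta(\calP)\,n\le\kappa^2r(\Sigma+1/\kappa)$. Finally $\kappa\ge4$, so that
\[
\frac1\kappa+1+\log\Big(1+\frac{2n}\kappa\Big)\le\log n+2,\qquad \frac2\kappa+\frac gn\le g+1 .
\]
The theorem follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
All heights in Theorem~\ref{thm:general} are now zero. At most $g$ points of $S$ fail to be regular, and removing them does not increase $r$. Since $\delta(\calP)\le1$, we get
\[
\delta(\calP)\,n\le g+\kappa^2r\,(\log n+w+g+2).
\]
This also holds if no regular point is left. In general $g\le w^2$ and $\kappa\le2\cdot3^ww+2$, which proves the first assertion. If $i=1$, then $g\le w$ and $\kappa\le4w+2\le6w$. Hence
\[
\delta(\calP)\,n\le w+36w^2r(\log n+4w)\le40w^2r(\log n+4w),
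\]
which is \eqref{equ:explicit}. \qed

\section{Harmonic sums in residue classes and nonvanishing}

\begin{proof}[Proof of Corollary~\ref{cor:CM}]
Take $K=\Q(\xi_N)$. An integral basis of $K$ identifies $\calA_K(\calP)$ with $\calA_\Q(\calP)\otimes_\Q K$. For $\alpha\in\Gamma_N$ we have
\[
\zeta_\calP(k;\alpha)=\sum_{j\in\Z/N\Z}\alpha^jH_k(j;N),
\]
and the matrix $(\alpha^j)$ is invertible. So the dimension in the corollary equals $r$ for $\bfs=(k)$ and $S=\Gamma_N$. The lower bound is \eqref{equ:explicit}. The upper bound holds because $\sum_{0<m<p}m^{-k}\equiv0\pmod p$ for $p>k+1$, so that $\sum_jH_k(j;N)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonzero}]
(i) Fix $\eta_2,\dots,\eta_d$, and let $S$ be the set of all $\eta_1\in\Gamma_N$ with $\zeta_\calP(\bfs;\bfeta)\in K$. If $S$ has $n\ge1$ elements, then $r=1$, and \eqref{equ:explicit} gives $n/(\log n+4w)\le40w^2$. The left side increases with $n$. At $n=400w^3$ it exceeds $40w^2$, because $\log400+3\log w<6w$. Hence $n<400w^3$.

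(ii) Suppose that the value vanishes for exactly $m\ge1$ classes, and let $\calP$ be the union of the corresponding sets $\calP(N,a)$. Then $\delta(\calP)=m/\varphi(N)$, where $\varphi$ is Euler's function. The Galois group of $K$ acts on $\calA_K(\calP)$ componentwise. Therefore $\zeta_\calP(\bfs;\alpha,1,\dots,1)=0$ for all $\varphi(N)$ primitive roots $\alpha\in\Gamma_N$. Now \eqref{equ:explicit}, with $r=1$ and $n=\varphi(N)$, gives $m\le40w^2(\log\varphi(N)+4w)$.
\end{proof}

\section{Examples}

In this section $\calP$ is the set of all primes.

\begin{eg}
Let $N$ be prime. Over a field containing their values, the Dirichlet characters $\psi$ modulo $N$ span all functions on $(\Z/N\Z)^\times$. Since $\sum_jH_k(j;N)=0$, the finite $L$-values
\[
\Big(\sum_{0<m<p}\frac{\psi(m)}{m^k}\Big)_p
\]
span the same space as the $H_k(j;N)$. By Corollary~\ref{cor:CM}, at least
\[
\frac{N}{40k^2(\log N+4k)}-1
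\]
of these $N-1$ values are linearly independent.
\end{eg}

\begin{eg}
Theorem~\ref{thm:general} also covers colors of small nonzero height. Let $S$ be the set of roots of $z^n-2$, so that $\sum_{\alpha\in S}h(\alpha)=\log2$. Arguing as for Corollary~\ref{cor:CM}, we find that $1$ and the $n$ elements
\[
\Bigg(\sum_{\substack{0<m<p\\ m\equiv j\ (\mathrm{mod}\ n)}}\frac{2^{\lfloor m/n\rfloor}}{m^k}\Bigg)_p\qquad(0\le j<n)
\]
span a $\Q$-vector space of dimension $\gg_k n/\log2n$.
\end{eg}

\begin{eg}
Some condition on heights is necessary. For odd $p$, the binomial theorem gives
\begin{equation}\label{equ:fermat}
\sum_{0<m<p}\frac{\alpha^m}m\equiv\frac{1-\alpha^p-(1-\alpha)^p}p\pmod p .
\end{equation}
For rational $\alpha\ne0,1$ and large $p$, the right side is $-\alpha q_p(\alpha)-(1-\alpha)q_p(1-\alpha)$. Here $q_p(x)=(x^{p-1}-1)/p$ is the Fermat quotient, which turns products into sums modulo $p$. Let $S$ consist of the $n\asymp X^2$ fractions in $(0,1)$ with denominator at most $X$. Their values lie in the span of the Fermat quotients of the primes up to $X$, so $r=O(\sqrt n)$.

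Formula \eqref{equ:fermat} also shows that $\zeta_\calP(1;\xi_6)=0$, because $1-\xi_6=\xi_6^{-1}$. So the exceptions in Corollary~\ref{cor:nonzero} do occur.
\end{eg}

Two questions remain. The first is whether the logarithm in Theorem~\ref{thm:main} can be removed. In our proof it comes only from the binomial coefficient in Lemma~\ref{lem:coeff}. The second is whether the bound $N^{1-o(1)}$ for depth one and level $N$ persists in the single class $p\equiv-1\pmod N$ considered in \cite{SZ}.

\begin{thebibliography}{99}

\bibitem{Anzawa} T.~Anzawa, \emph{Cyclotomic symmetric multiple zeta values span the space of cyclotomic multiple zeta values}, arXiv:2412.09236.

\bibitem{Bachmann} H.~Bachmann, \emph{There are infinitely many non-Wolstenholme and non-Wieferich primes}, arXiv:2612.09531.

\bibitem{BB} D.~Bertrand and F.~Beukers, \emph{\'Equations diff\'erentielles lin\'eaires et majorations de multiplicit\'es}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 181--192.

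\bibitem{CMspaces} \emph{Dimension and irrationality in Chowla--Milnor spaces}, preprint, arXiv:2612.44802.

\bibitem{FZ} S.~Fischler and W.~Zudilin, \emph{A refinement of Nesterenko's linear independence criterion with applications to zeta values}, Math. Ann. \textbf{347} (2010), 739--763.

\bibitem{HB} D.~R.~Heath-Brown, \emph{An estimate for Heilbronn's exponential sum}, in: Analytic Number Theory, Vol.~2, Progr. Math. \textbf{139}, Birkh\"auser, 1996, 451--463.

\bibitem{Jarossay} D.~Jarossay, \emph{Adjoint cyclotomic multiple zeta values and cyclotomic multiple harmonic values}, arXiv:1412.5099.

\bibitem{KZ} M.~Kaneko and D.~Zagier, \emph{Finite multiple zeta values}, to appear in the Proceedings of the 17th MSJ-SI Conference.

\bibitem{LaiLi} L.~Lai and J.~Li, \emph{A partial result towards the Chowla--Milnor conjecture}, arXiv:2505.12687.

\bibitem{Laurent} M.~Laurent, \emph{Linear forms in two logarithms and interpolation determinants}, Acta Arith. \textbf{66} (1994), 181--199.

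\bibitem{Matsusaka} T.~Matsusaka, \emph{One of the numbers $Z_{\mathcal A}(3)$ and $Z_{\mathcal A}(5)$ is non-zero}, arXiv:2611.36287.

\bibitem{Ogarko1} V.~Ogarko, \emph{More than one quarter of primes are non-Wolstenholme}, arXiv:2612.34727.

\bibitem{Ogarko2} V.~Ogarko, \emph{More than one third of primes are non-Wieferich}, arXiv:2612.36233.

\bibitem{Seki} S.~Seki, \emph{Regular primes, non-Wieferich primes, and finite multiple zeta values of level $N$}, Integers \textbf{24} (2024), A22.

\bibitem{SZ} J.~Singer and J.~Zhao, \emph{Finite and symmetrized colored multiple zeta values}, arXiv:1512.03691.

\bibitem{Tasaka} K.~Tasaka, \emph{Finite and symmetric colored multiple zeta values and multiple harmonic $q$-series at roots of unity}, arXiv:1907.01935.

\bibitem{Yasuda} S.~Yasuda, \emph{Finite real multiple zeta values generate the whole space $Z$}, Int. J. Number Theory \textbf{12} (2016), 787--812.

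\end{thebibliography}

\end{document}
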